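\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\restriction}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\bk}{\bar{\kappa}}
\newcommand{\ltb}{<_{\mathrm{bd}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\OB}{OB}

\title[Coherent scales and approximating diamonds]{Coherent scales and the failure of approximating diamonds at an inaccessible cardinal}
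\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ben-Neria and Zhang that the approximating diamond principle, and hence diamond, can be made to fail at an inaccessible cardinal without changing cofinalities or adding fast clubs. The failure is derived in ZFC from a coherence property of scales. The scales are added by a variant of Gitik's overlapping extenders forcing which needs no Laver-type preparation, and whose analysis rests on one fusion lemma about one-point extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be a regular uncountable cardinal. Jensen's principle $\diamondsuit(\theta)$ \cite{Jensen} asks for sets $x_\alpha\subseteq\alpha$, $\alpha<\theta$, such that each $X\subseteq\theta$ satisfies $X\cap\alpha=x_\alpha$ stationarily often.

Woodin showed that $\diamondsuit(\theta)$ can fail at an inaccessible cardinal; see \cite{BN} for his argument and \cite{Golshani} for the least inaccessible. He used Radin forcing, which singularizes cardinals and adds a fast club. Ben-Neria and Zhang \cite{BZ} found a method with neither side effect. It refutes even the following consequence of $\diamondsuit(\theta)$.

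\begin{definition}[\cite{BZ}]\label{def:diamond}
For ordinal-valued functions $f,g$ on a limit ordinal $\gamma$, the relation $g<^*f$ means that $g(i)<f(i)$ for club many $i<\gamma$ when $\cf(\gamma)>\omega$, and for all large $i<\gamma$ when $\cf(\gamma)=\omega$.

Given cardinals $\vec\lambda=\la\lambda_i:i<\theta\ra$, the \emph{approximating diamond principle} $\diamondsuit_{\vec\lambda}(\theta)$ says that there are $g_\gamma\in\prod_{i<\gamma}\lambda_i$, for limit $\gamma<\theta$, such that each $f\in\prod_{i<\theta}\lambda_i$ satisfies $g_\gamma\not<^*f\uhr\gamma$ stationarily often. We write $\vec\beth$ for $\la 2^{|i|}:i<\theta\ra$.
\end{definition}

Our aim is a simpler proof of their main result, \cite[Theorem 1.3]{BZ}.

\begin{theorem}\label{thm:main}
Let $\theta$ be an inaccessible limit of $\theta^{++}$-strong cardinals. There is a forcing extension $V[G]$ in which $\theta$ is inaccessible and:
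\begin{enumerate}
\item $\diamondsuit_{\vec\beth}(\theta)$ fails;
\item all cardinals and cofinalities are preserved, assuming as in \cite{BZ} that $V\models\mathrm{GCH}$;
\item every club in $\theta$ has a club subset that lies in $V$.
\end{enumerate}
\end{theorem}

GCH is not displayed in the statement in \cite{BZ}, but the proof there begins by assuming it. That forcing adds Cohen subsets to successor cardinals, so it can collapse cardinals otherwise. We too obtain (2) only over a model of GCH. The remaining conclusions are proved here over any ground model.

The proof in \cite{BZ} starts with a preparatory iteration and then applies Gitik's forcing \cite{Gitik}. It uses a strong Prikry property, stated in terms of fat trees, for whose proof the reader is referred to Gitik's argument. Two further fusion constructions capture dense sets and reduce names. One density argument then produces a scale, and a second one defeats a name for a diamond sequence. We simplify this in three ways.
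\begin{enumerate}
\item No names for diamond sequences are considered. The forcing only has to add scales that cohere, and a few lines of ZFC do the rest.
\item Fat trees and the strong Prikry property are not needed. There is one fusion lemma, and it concerns only one-point extensions. The Prikry property, which we prove in full, follows by removing the last point from the support of a condition.
\item The preparatory iteration and the functions representing one extender in the ultrapower by another are dropped. Each Prikry point simply carries the reflected extender sequence as a tag.
\end{enumerate}

We also make one addition. In \cite{BZ}, the principle is refuted for a generic sequence $\vec\lambda$ that agrees with $\vec\beth$ on a club. At points of countable cofinality, however, $<^*$ depends on all large coordinates. To treat these points we interleave Cohen forcing, so that $2^{|i|}$ is a term of $\vec\lambda$ for every large $i<\theta$.

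Several ingredients are borrowed. The forcing is a variant of Gitik's \cite{Gitik}, and Lemma \ref{lem:integration} is a form of the integration argument used for it; see also \cite{BHU,Jir}. Objects and overwriting are due to Merimovich \cite{Merimovich}. The tags imitate the measure sequences of Radin forcing, and the Cohen forcing is interleaved in the way collapses are in \cite{Jir}. Proving a Prikry property by minimal counterexample is a classical device. Propositions \ref{prop:cover} and \ref{prop:scale} correspond to \cite[Propositions 4.17 and 5.3]{BZ}. A form of the coherence of the scales occurs inside the proof of \cite[Proposition 5.4]{BZ}, and the notion is akin to Pereira's tree-like scales \cite{Pereira}. No result from these papers is assumed.

The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:ZFC} derives the failure of approximating diamonds from coherent scales.
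\item Section \ref{sec:forcing} defines the forcing and proves its preservation properties.
\item Section \ref{sec:failure} constructs the scales and proves Theorem \ref{thm:main}.
\item Section \ref{sec:questions} lists two questions.
\end{enumerate}

\section{ZFC results}\label{sec:ZFC}

Let $\theta$ be inaccessible, and let $\vec\lambda=\la\lambda_\alpha:\alpha<\theta\ra$ be an increasing sequence of regular cardinals below $\theta$. For functions on a limit ordinal $\gamma$, write $g\ltb f$ if $g(\alpha)<f(\alpha)$ for all large $\alpha<\gamma$. This implies $g<^*f$. A \emph{scale} in $\prod_{\alpha<\gamma}\lambda_\alpha$ is a sequence that is increasing and cofinal with respect to $\ltb$.

\begin{definition}
We say that $\vec\lambda$ \emph{carries coherent scales} if there are scales $\la t^\gamma_\xi:\xi<\lambda_\gamma\ra$ in $\prod_{\alpha<\gamma}\lambda_\alpha$, for limit $\gamma<\theta$, and a scale in $\prod_{\alpha<\theta}\lambda_\alpha$ each of whose members $t$ satisfies
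\[ t\uhr\gamma=t^\gamma_{t(\gamma)}\quad\text{for all large limit }\gamma<\theta. \]
\end{definition}

\begin{proposition}\label{prop:ZFC}
Suppose that $\vec\lambda$ carries coherent scales, and let $g_\gamma\in\prod_{\alpha<\gamma}\lambda_\alpha$ for limit $\gamma<\theta$. Then some $t\in\prod_{\alpha<\theta}\lambda_\alpha$ satisfies $g_\gamma\ltb t\uhr\gamma$ for all large limit $\gamma$. In particular, $\diamondsuit_{\vec\lambda}(\theta)$ fails.
\end{proposition}

\begin{proof}
Choose $h\in\prod_{\alpha<\theta}\lambda_\alpha$ with $g_\gamma\ltb t^\gamma_{h(\gamma)}$ for all limit $\gamma$. Take $t$ on the top scale with $h\ltb t$. For all large limit $\gamma$,
\[ g_\gamma\ltb t^\gamma_{h(\gamma)}\ltb t^\gamma_{t(\gamma)}=t\uhr\gamma.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:beth}
Suppose that $\vec\lambda$ carries coherent scales. Let $\la\mu_\alpha:\alpha<\theta\ra$ be an increasing sequence of ordinals with $\mu_\alpha<\lambda_\alpha$, and put $I_\alpha=[\sup_{\beta<\alpha}\mu_\beta,\mu_\alpha)$. If $2^{|i|}=\lambda_\alpha$ whenever $\alpha>0$ and $i\in I_\alpha$, then $\diamondsuit_{\vec\beth}(\theta)$ fails.
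\end{corollary}

\begin{proof}
Let $g_\gamma\in\prod_{i<\gamma}2^{|i|}$ be given. The limit ordinals $\gamma$ with $\gamma=\bigcup_{\alpha<\gamma}I_\alpha$ form a club $K$. For $\gamma\in K$ and $0<\alpha<\gamma$, let $g'_\gamma(\alpha)=\sup g_\gamma[I_\alpha]$. This is below $\lambda_\alpha$, since $|I_\alpha|<\lambda_\alpha$. Let $g'_\gamma(\alpha)=0$ in all other cases, and apply Proposition \ref{prop:ZFC} to the functions $g'_\gamma$ to get $t$. Let $f$ be $0$ on $I_0$ and constantly $t(\alpha)$ on $I_\alpha$ for $\alpha>0$. Then $f\in\prod_{i<\theta}2^{|i|}$, and $g_\gamma\ltb f\uhr\gamma$ for all large $\gamma\in K$.
\end{proof}

\section{A forcing with overlapping extenders}\label{sec:forcing}

As in \cite{Gitik,BZ}, $q\geq p$ means that $q$ is the stronger condition. A poset is $\mu$-closed if increasing sequences of length less than $\mu$ have upper bounds. We use three textbook facts.
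\begin{itemize}
\item ($\Delta$-system lemma) Among $(2^\kappa)^+$ functions of size at most $\kappa$ with values in $\kappa$, two are compatible.
\item (Easton's lemma) For regular uncountable $\mu$, a $\mu$-c.c.\ poset remains $\mu$-c.c.\ after $\mu$-closed forcing.
\item If $\mu<\kappa<\lambda$ are regular, then $\add(\kappa^+,\lambda)\times\add(\mu,\lambda)$ is $\mu$-closed and preserves the regular cardinals in $(2^\mu,\kappa]$. Under GCH it preserves all regular cardinals.
\end{itemize}

Let $\theta$ be as in Theorem \ref{thm:main}. Fix $\theta^{++}$-strong cardinals $\kappa_\alpha<\theta$, for $\alpha<\theta$, each above the supremum of the earlier ones. All we use is that $\kappa_\alpha$ is the critical point of some $j:V\to M$ with $j(\kappa_\alpha)>\theta^+$ and $H(\theta^{++})\subseteq M$. For $\alpha\leq\theta$ put
\[ \bk_\alpha=\sup(\{\omega\}\cup\{\kappa_\beta:\beta<\alpha\}),\qquad \mu_\alpha=(2^{\bk_\alpha})^+. \]
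Thus $\bk_\theta=\theta$, and $\alpha\leq\bk_\alpha<\mu_\alpha<\kappa_\alpha<\mu_{\alpha+1}$ for $\alpha<\theta$.

\subsection{Extender systems}

\begin{definition}\label{def:system}
We define \emph{$\eta$-systems} by recursion on $\eta\leq\theta$. An $\eta$-system $E$ consists of a regular cardinal $\lambda(E)>\bk_\eta$ and ultrafilters $E_\alpha(d)$, for $\alpha<\eta$ and $d\in[\lambda(E)]^{\leq\kappa_\alpha}$, that satisfy (S1)--(S3) below. The axioms use the following terms, for $\alpha<\eta$.
\begin{itemize}
\item An \emph{$\alpha$-target} is an $\alpha$-system $e\in V_{\kappa_\alpha}$ with $\lambda(e)^{\mu_\alpha}=\lambda(e)>2^{\mu_\alpha}$.
\item An \emph{$\alpha$-object} is an order-preserving function $\nu$ from a set of ordinals into $\lambda(e^\nu)$, tagged with an $\alpha$-target $e^\nu$. Restrictions of $\nu$ keep the tag. The set of $\alpha$-objects with domain contained in $d$ is $\OB_\alpha(d)$. Note that $|\nu|<\kappa_\alpha$, so $|\OB_\alpha(d)|\leq\kappa_\alpha$ when $|d|\leq\kappa_\alpha$.
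\item For objects with $\dom\rho\subseteq\dom\nu$, let $\nu_*\rho$ be $\rho\circ\nu^{-1}$, with the tag of $\rho$.
\item An $\alpha$-object $\nu$ is \emph{$E$-faithful} if, for all $\beta<\alpha$ and $b\in[\dom\nu]^{\leq\kappa_\beta}$, the bijection $\nu_*:\OB_\beta(b)\to\OB_\beta(\nu[b])$ carries $E_\beta(b)$ to $e^\nu_\beta(\nu[b])$.
\end{itemize}
The axioms are:
\begin{enumerate}[label=(S\arabic*)]
\item $E_\alpha(d)$ is a $\kappa_\alpha$-complete ultrafilter on $\OB_\alpha(d)$, to which ``almost all'' will refer. If $d\subseteq d'$, then $\nu\mapsto\nu\uhr d$ projects $E_\alpha(d')$ to $E_\alpha(d)$.
\item Almost all $\nu\in\OB_\alpha(d)$ are $E$-faithful. For each $\tau\in d$, almost all are defined at $\tau$.
\item If $g(\nu)<\lambda(e^\nu)$ for almost all $\nu\in\OB_\alpha(d)$, then there is $\tau<\lambda(E)$ such that $g(\nu\uhr d)=\nu(\tau)$ for almost all $\nu\in\OB_\alpha(d\cup\{\tau\})$.
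\end{enumerate}
We write $E\uhr\alpha$ for the $\alpha$-system formed by $\lambda(E)$ and the $E_\beta(d)$ with $\beta<\alpha$.
\end{definition}

\begin{lemma}\label{lem:existence}
There is a $\theta$-system $E$ with $\lambda(E)=\theta^+$.
\end{lemma}

\begin{proof}
Suppose that $E\uhr\alpha$ has been defined, and take $j:V\to M$ as above with critical point $\kappa_\alpha$. As $(\theta^+)^{<\theta}=\theta^+$, we have $E\uhr\alpha\in H(\theta^{++})\subseteq M$. The axioms for $E\uhr\alpha$ quantify only over $H(\theta^{++})$, and $j$ fixes $\la\kappa_\beta:\beta<\alpha\ra$. So $E\uhr\alpha$ is an $\alpha$-target in $M$, with $j(\kappa_\alpha)$ in the role of $\kappa_\alpha$.

For $d\in[\theta^+]^{\leq\kappa_\alpha}$, let $\sigma_d$ be $(j\uhr d)^{-1}$, tagged with $E\uhr\alpha$. It belongs to $M$, being definable from $E\uhr\alpha$, a bijection $k:|d|\to d$, and $j(k)\uhr|d|$. Put
\[ E_\alpha(d)=\{A\subseteq\OB_\alpha(d):\sigma_d\in j(A)\}. \]
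Then (S1) and the second half of (S2) are immediate, and $\tau=j(g)(\sigma_d)$ witnesses (S3).

It remains to see that $\sigma_d$ is $j(E\uhr\alpha)$-faithful. Let $\beta<\alpha$. A subset of $j[d]$ of size at most $\kappa_\beta$ has the form $j[b]=j(b)$. For $\rho\in\OB_\beta(b)$ we have $j(\rho)=\rho\circ j^{-1}$, so $(\sigma_d)_*j(\rho)=\rho$. Since $E_\beta(b)$ and its members have size less than $\kappa_\alpha$, the embedding acts on them pointwise. Hence $(\sigma_d)_*$ carries $j(E_\beta(b))$ to $E_\beta(b)$, as required.
\end{proof}

\subsection{Conditions and their ordering}

For the rest of this section, $E$ is an arbitrary $\eta$-system, where $\eta\leq\theta$. Let $\mathbb{C}_\alpha(d)$ be the set of partial functions from $d$ to $2$ of size less than $\mu_\alpha$.

\begin{definition}\label{def:conditions}
A condition in $\po_E$ is a sequence $p=\la p_\alpha:\alpha<\eta\ra$ with a finite \emph{support} $s(p)\subseteq\eta$, where
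\[ p_\alpha=(f_\alpha,c_\alpha,e^\alpha)\ \text{ for }\alpha\in s(p),\qquad p_\alpha=(f_\alpha,C_\alpha)\ \text{ for }\alpha\notin s(p), \]
and each $e^\alpha$ is an $\alpha$-target. Write $d_\alpha=\dom f_\alpha$ and $A_\alpha=\dom C_\alpha$. The \emph{last block} of $p$ consists of the $\alpha$ with $s(p)\subseteq\alpha+1$, and $d(p)$ is the union of the $d_\alpha$ over the last block. The same notation applies to $p\uhr\alpha$, with support $s(p)\cap\alpha$.

We require the following for each $\alpha<\eta$. Here $F=E$ if $\alpha$ is in the last block, and otherwise $F=e^\beta$ for the least $\beta\in s(p)$ above $\alpha$.
\begin{enumerate}
\item $d_\alpha\in[\lambda(F)]^{\leq\kappa_\alpha}$ and $f_\alpha:d_\alpha\to\kappa_\alpha$.
\item If $\alpha\in s(p)$, then $c_\alpha\in\mathbb{C}_\alpha(d_\alpha)$.
\item If $\alpha\notin s(p)$, then $A_\alpha\in F_\alpha(d_\alpha)$ and $C_\alpha:A_\alpha\to\mathbb{C}_\alpha(d_\alpha)$. Every $\nu\in A_\alpha$ is $F$-faithful and satisfies $d(p\uhr\alpha)\subseteq\dom\nu$.
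\end{enumerate}
\end{definition}

We add a superscript $p$ to the components when necessary, and write $p_{\geq\alpha}$, $p_{>\alpha}$ for final segments. Let $\ell(p)=\max s(p)+1$, or $0$ if $s(p)=\emptyset$. The $c_\alpha$ and the values of the $C_\alpha$ serve only to control the continuum function.

Let $\nu$ be an $F$-faithful $\alpha$-object, and let $w\in\po_{F\uhr\alpha}$ have $d(w)\subseteq\dom\nu$. Define $\nu_*w$ by renaming the last block of $w$ along $\nu$. That is, in this block $f_\beta$ and $c_\beta$ become $f_\beta\circ\nu^{-1}$ and $c_\beta\circ\nu^{-1}$, and $C_\beta$ becomes the function $\nu_*\rho\mapsto C_\beta(\rho)\circ\nu^{-1}$. Everything else is unchanged. We have
\begin{equation}\label{eq:compose}
(\nu_*\rho)_*\circ\nu_*=\rho_*,
\end{equation}
so $\rho$ is $F$-faithful if and only if $\nu_*\rho$ is $e^\nu$-faithful. Together with the faithfulness of $\nu$, this shows that $\nu_*$ is a bijection
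\begin{equation}\label{eq:iso}
\{w\in\po_{F\uhr\alpha}:d(w)\subseteq\dom\nu\}\longrightarrow\{w\in\po_{e^\nu}:d(w)\subseteq\ran\nu\}.
\end{equation}

\begin{definition}\label{def:order}
Let $f\oplus g$ denote $f$ overwritten by $g$.
\begin{enumerate}
\item $q$ is a \emph{direct extension} of $p$, written $q\geq^*p$, if they have the same support and targets, $f^q_\alpha\supseteq f^p_\alpha$ for all $\alpha$, $c^q_\alpha\supseteq c^p_\alpha$ for $\alpha\in s(p)$, and for $\alpha\notin s(p)$ and $\nu\in A^q_\alpha$,
\[ \nu\uhr d^p_\alpha\in A^p_\alpha\quad\text{and}\quad C^q_\alpha(\nu)\supseteq C^p_\alpha(\nu\uhr d^p_\alpha). \]
We write $q\geq_\alpha p$ if moreover $q\uhr\alpha=p\uhr\alpha$.
\item For $\alpha\notin s(p)$ and $\nu\in A_\alpha$, the \emph{one-point extension} of $p$ by $\nu$ is
\[ p^{+\nu}=\nu_*(p\uhr\alpha)\fr(f_\alpha\oplus\nu,\,C_\alpha(\nu),\,e^\nu)\fr p_{>\alpha}. \]
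\item $q\geq p$ if finitely many direct and one-point extensions lead from $p$ to $q$.
\end{enumerate}
\end{definition}

Shrinking the $A_\alpha$ to sets of measure one gives a direct extension. Also, $q\geq p$ implies $d(q)\supseteq d(p)$. The bijection \eqref{eq:iso} preserves $\leq^*$ in both directions, and by \eqref{eq:compose},
\begin{equation}\label{eq:commute}
\nu_*(w^{+\rho})=(\nu_*w)^{+\rho'},
\end{equation}
where $\rho'=\nu_*\rho$ if $\rho$ comes from the last block of $w$, and $\rho'=\rho$ otherwise. Hence \eqref{eq:iso} is an order isomorphism.

\begin{lemma}\label{lem:basic}
Let $p\in\po_E$ and $\alpha<\eta$.
\begin{enumerate}
\item (Factoring) The conditions having $\alpha$ in their support, with a given target $e$ there, form an open set. Cutting at $\alpha$ identifies it with the product of $\po_e$ and a poset on the coordinates in $[\alpha,\eta)$.
\item (Predensity) Let $\alpha\notin s(p)$. If $r\geq p$ and $\alpha\in s(r)$, then $r\geq p^{+\nu}$ for some $\nu\in A^p_\alpha$. So $\{p^{+\nu}:\nu\in A^p_\alpha\}$ is predense above $p$.
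\item (Enlarging) Let $\ell(p)\leq\alpha$, and let the sets $x_\beta\in[\lambda(E)]^{<\kappa_\beta}$ be $\subseteq$-increasing for $\alpha\leq\beta<\eta$. There is $q\geq_\alpha p$ such that, for these $\beta$, we have $d^q_\beta=d^p_\beta\cup x_\beta$ and $x_\beta\subseteq\dom\nu$ for all $\nu\in A^q_\beta$.
\item (Closure) A $\leq^*$-increasing sequence along which each coordinate $\beta$ takes fewer than $\mu_\beta$ values has a $\leq^*$-upper bound. This bound takes the eventual value at each eventually constant coordinate. In particular, $\leq_\alpha$ is $\mu_\alpha$-closed.
\item (Counting) If $|x|\leq\bk_\eta$, at most $2^{\bk_\eta}$ conditions $q$ have $d(q)\subseteq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No requirement on conditions, and no renaming, reaches across a point of the support.

(2) In a chain of extensions from $p$ to $r$, the step that adds $\alpha$ can be moved to the front. Indeed, two consecutive one-point extensions can be interchanged by \eqref{eq:commute}, and $q'\geq^*q$ implies $(q')^{+\nu}\geq^*q^{+\nu\uhr d^q_\alpha}$.

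(3) Extend $f_\beta$ by zeros. Let $C^q_\beta(\nu)=C^p_\beta(\nu\uhr d^p_\beta)$ for the faithful $\nu\in\OB_\beta(d^q_\beta)$ with $\nu\uhr d^p_\beta\in A^p_\beta$ and $x_\beta\subseteq\dom\nu$. These form a set of measure one by (S1) and (S2).

(4) Take unions of the $f^i_\beta$ and of the $c^i_\beta$. Outside the support, let $C_\beta(\nu)=\bigcup_iC^i_\beta(\nu\uhr d^i_\beta)$ for the faithful $\nu\in\OB_\beta(\bigcup_id^i_\beta)$ such that $\nu\uhr d^i_\beta\in A^i_\beta$ for all $i$.

(5) The part of $q$ below $\beta=\max s(q)$ and the target $e^\beta$ lie in $V_{\kappa_\beta}$. For each of the at most $\bk_\eta$ coordinates in the last block there are at most $2^{\bk_\eta}$ choices.
\end{proof}

\begin{lemma}\label{lem:cc}
$\po_E$ is $\mu_\eta$-c.c.
\end{lemma}

\begin{proof}
For functions $g,g'$ from $\OB_\alpha(d),\OB_\alpha(d')$ to $\lambda(E)$, put $[g]=[g']$ if $g(\nu\uhr d)=g'(\nu\uhr d')$ for almost all $\nu\in\OB_\alpha(d\cup d')$. This is an equivalence relation by (S1). Let $p$ be a condition and $\alpha\geq\ell(p)$. As $2^{\mu_\alpha}<\kappa_\alpha$, there are $\delta<\mu_\alpha$, bits $\varepsilon_i$ and functions $g_i$ such that $C_\alpha(\nu)=\{(g_i(\nu),\varepsilon_i):i<\delta\}$ for almost all $\nu$. Let $[C_\alpha]$ be the function $\{([g_i],\varepsilon_i):i<\delta\}$. If $[C^p_\alpha]$ and $[C^q_\alpha]$ are compatible, then by completeness
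\begin{equation}\label{eq:union}
C^p_\alpha(\nu\uhr d^p_\alpha)\cup C^q_\alpha(\nu\uhr d^q_\alpha)
\end{equation}
is defined and is a function for almost all $\nu\in\OB_\alpha(d^p_\alpha\cup d^q_\alpha)$.

Given $\mu_\eta$ conditions, we may assume that they have the same support and targets and agree outside the last block. For each of them, the disjoint union of the functions $f_\alpha$, $c_\alpha$, $[C_\alpha]$ from the last block has size at most $\bk_\eta$ and takes values in $\bk_\eta$. By the $\Delta$-system lemma these unions are compatible for two of the conditions, $p$ and $q$. Then $f^p_\alpha\cup f^q_\alpha$, $c^p_\alpha\cup c^q_\alpha$ and \eqref{eq:union} define a common direct extension.
\end{proof}

\subsection{Prikry-type properties}

A \emph{top extension} of a condition $r$ with nonempty support is an $r'\geq_\alpha r$, where $\alpha=\max s(r)$. A set of such conditions is \emph{top-open} if it is closed under top extensions. It is \emph{top-dense} if it contains a top extension of every condition with nonempty support.

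\begin{lemma}[Fusion]\label{lem:fusion}
Let $D_0,D_1$ be top-open sets whose union is top-dense. Every $p$ has a direct extension $q$ such that for each $\alpha\in[\ell(p),\eta)$,
\begin{equation}\tag{$*_\alpha$}
\text{there is }k<2\text{ with }q^{+\nu}\in D_k\text{ for all }\nu\in A^q_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Property $(*_\alpha)$ persists under $\leq_\alpha$-extensions. So it is enough to obtain it for a single $\alpha$ by a $\leq_\alpha$-extension. We can then treat the coordinates in increasing order, using Lemma \ref{lem:basic}(4) at limit stages and at the end, since coordinate $\beta$ does not change after stage $\beta$.

Fix $\alpha\geq\ell(p)$ and write $d=d^p_\alpha$. We build increasing sequences $f^i$ and $u^i$, for $i\leq\kappa_\alpha$, starting from $f^p_\alpha$ and $p_{>\alpha}$. Here $f^i$ is a partial function from $\lambda(E)$ to $\kappa_\alpha$ of size at most $\kappa_\alpha$, $u^i$ is the part above $\alpha$ of a direct extension of $p$, and every object in $u^i$ is defined on all of $\dom f^i$. Limits are taken as in Lemma \ref{lem:basic}(4), which is possible as $\kappa_\alpha<\mu_{\alpha+1}$.

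Call a faithful $\nu\in\OB_\alpha(\dom f^i)$ with $\nu\uhr d\in A^p_\alpha$ \emph{eligible at $i$}. At stage $i<\kappa_\alpha$ we treat one such $\nu$. The condition
\[ \nu_*(p\uhr\alpha)\fr(f^i\oplus\nu,\,C^p_\alpha(\nu\uhr d),\,e^\nu)\fr u^i \]
has a top extension
\[ r_\nu=\nu_*(p\uhr\alpha)\fr(f',c_\nu,e^\nu)\fr u^{i+1}\in D_0\cup D_1. \]
Put $f^{i+1}=f'\oplus f^i$, so that $f^{i+1}\supseteq f^i$ and $f^{i+1}\oplus\nu=f'$.

At most $\kappa_\alpha$ objects are eligible at any stage. An object eligible at $\kappa_\alpha$ has size less than $\kappa_\alpha$, so it is eligible from some earlier stage on. By bookkeeping we can therefore treat every member of the set $A$ of objects eligible at $\kappa_\alpha$. Then
\[ q=(p\uhr\alpha)\fr(f^{\kappa_\alpha},\la c_\nu:\nu\in A\ra)\fr u^{\kappa_\alpha}\geq_\alpha p, \]
and $q^{+\nu}$ is a top extension of $r_\nu$ for each $\nu\in A$. Finally, shrink $A$ so that all $r_\nu$ lie in the same $D_k$.
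\end{proof}

\begin{lemma}[Integration]\label{lem:integration}
Let $\ell(p)\leq\alpha<\eta$, and for each $\nu\in A^p_\alpha$ let $w_\nu\geq\nu_*(p\uhr\alpha)$ in $\po_{e^\nu}$. There is $q\geq p$ with $\ell(q)\leq\alpha$ such that every one-point extension of $q$ at $\alpha$ extends one of the conditions $w_\nu\fr(p^{+\nu})_{\geq\alpha}$.
\end{lemma}

\begin{proof}
Write $d=d^p_\alpha$. Enumerate $d(w_\nu)\cup\{0\}$ as $\{g_i(\nu):i<\bk_\alpha\}$ and apply (S3) to each $g_i$. By completeness we get $x\in[\lambda(E)]^{\leq\bk_\alpha}$ such that $d(w_{\nu\uhr d})\subseteq\nu[x]$ for almost all $\nu\in\OB_\alpha(d\cup x)$. By the isomorphism \eqref{eq:iso}, for almost all $\nu$ there is $w\geq p\uhr\alpha$ in $\po_{E\uhr\alpha}$ with $d(w)\subseteq x$ and $\nu_*w=w_{\nu\uhr d}$. There are at most $2^{\bk_\alpha}<\kappa_\alpha$ candidates for $w$, so a single $w$ works on a set $B$ of measure one.

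Enlarge $p$ to $p'\geq_\alpha p$, using $x_\beta=x$ for all $\beta\geq\alpha$, and shrink $A^{p'}_\alpha$ into $B$. Let $q=w\fr p'_{\geq\alpha}$. All objects in $p'_{\geq\alpha}$ are defined on $x$, so the steps leading from $p\uhr\alpha$ to $w$ also lead from $p'$ to $q$. For $\nu\in A^q_\alpha$ we have $q^{+\nu}\geq w_{\nu\uhr d}\fr(p^{+\nu\uhr d})_{\geq\alpha}$.
\end{proof}

\begin{proposition}[Prikry property]\label{prop:Prikry}
Let $p\in\po_E$ and let $D$ be dense open. Assume that whenever $q\geq p$, $\ell(q)\leq\beta<\eta$, and $q^{+\nu}\in D$ for all $\nu\in A^q_\beta$, some direct extension of $q$ is in $D$. Then there is $r\geq p$ in $D$ with $\ell(r)=\ell(p)$.
\end{proposition}

\begin{proof}
Consider a condition $r$ with $\max s(r)=\alpha$. Put $r$ in $D_0$ if $w\fr r_{\geq\alpha}\in D$ for some $w\geq r\uhr\alpha$. Put $r$ in $D_1$ if no $r'\geq r$ with $\ell(r')=\ell(r)$ is in $D$. Both sets are top-open. If $r'$ witnesses $r\notin D_1$, then $(r\uhr\alpha)\fr r'_{\geq\alpha}\in D_0$. So the union is top-dense, and we can take $q\geq^*p$ as in Lemma \ref{lem:fusion}.

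Choose $r\geq q$ in $D$ with $\ell(r)$ least, and suppose that $\ell(r)=\alpha+1>\ell(p)$. By Lemma \ref{lem:basic}(2), $r\geq q^{+\nu}$ for some $\nu\in A^q_\alpha$, and this $q^{+\nu}$ is not in $D_1$. By $(*_\alpha)$, every $q^{+\nu}$ with $\nu\in A^q_\alpha$ is in $D_0$, say with witness $w_\nu$. Lemma \ref{lem:integration} gives $q'\geq q$ with $\ell(q')\leq\alpha$ whose one-point extensions at $\alpha$ all lie in $D$. Then a direct extension of $q'$ is in $D$, contradicting the minimality of $\ell(r)$.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $\alpha=\max s(r)$, and let $\dot\xi$ be a name for an ordinal.
\begin{enumerate}
\item If $\Vdash\dot\xi<\kappa_\alpha$, there are a top extension $r'$ of $r$ and a maximal antichain $W$ above $r\uhr\alpha$, of size less than $\mu_\alpha$, such that $w\fr r'_{\geq\alpha}$ decides $\dot\xi$ for all $w\in W$.
\item If $\chi$ is regular and $\chi>\kappa_\beta$ for all $\beta<\eta$, then some top extension of $r$ forces $\dot\xi$ into a ground model set of size less than $\chi$.
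\end{enumerate}
\end{corollary}

\begin{proof}
In (1), let $D$ consist of the conditions deciding $\dot\xi$. In (2), let it consist of those forcing $\dot\xi$ into some set of size less than $\chi$. By predensity, $D$ satisfies the assumption of Proposition \ref{prop:Prikry} above $r$. Indeed, in (1) we have $\beta>\alpha$, so we can shrink $A^q_\beta$ until the decided value is constant. In (2) we take the union of at most $\kappa_\beta$ small sets.

Recursively choose pairwise incompatible $w_i\geq r\uhr\alpha$ and a $\leq_\alpha$-increasing sequence of conditions $r^i\geq_\alpha r$ with $w_i\fr r^i_{\geq\alpha}\in D$. At stage $i<\mu_\alpha$, let $r'\geq_\alpha r$ bound the earlier $r^k$. If some $w\geq r\uhr\alpha$ is incompatible with all earlier $w_k$, apply Proposition \ref{prop:Prikry} to $w\fr r'_{\geq\alpha}$ to get $w_i$ and $r^i$. Otherwise stop. By Lemma \ref{lem:cc} for $\po_{e^\alpha}$, we stop at some $i<\mu_\alpha$. Then $r'$ and $W=\{w_k:k<i\}$ give (1). For (2), take the union of the $|W|<\chi$ resulting sets.
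\end{proof}

\subsection{Preservation of cofinalities}

Let $G\subseteq\po_E$ be generic and $\alpha<\eta$. The conditions in $G$ with $\alpha$ in their support share a target $e^\alpha$. Put
\[ \lambda_\alpha=\lambda(e^\alpha),\qquad G_\alpha=\{p\uhr\alpha:p\in G,\ \alpha\in s(p)\}. \]
By Lemma \ref{lem:basic}(1), $G_\alpha$ is $\po_{e^\alpha}$-generic, and $(G_\beta)_\alpha=G_\alpha$ for $\alpha<\beta<\eta$.

\begin{lemma}\label{lem:bounded}
For $\alpha<\eta$, every bounded subset of $\mu_\alpha$ in $V[G]$ belongs to $V[G_\alpha]$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. Let $\dot X$ name a subset $X$ of some $\delta<\mu_\alpha$. Densely many $r$ have $\beta=\max s(r)\geq\alpha$. Apply Corollary \ref{cor:reduce}(1) to each value of the characteristic function of $\dot X$, using the closure of $\leq_\beta$. This gives a top extension of $r$ forcing $\dot X\in V[G_\beta]$. So $X\in V[G_\beta]$ for some $\beta\in[\alpha,\eta)$. If $\beta>\alpha$, apply the induction hypothesis to $G_\beta$.
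\end{proof}

\begin{lemma}\label{lem:successor}
If $\eta=\alpha+1$, then $\po_E$ adds $\lambda(E)$ subsets of $\mu_\alpha$. It preserves the regular cardinals in $(2^{\mu_\alpha},\kappa_\alpha]$, and under GCH all regular $\chi\geq\mu_\alpha$.
\end{lemma}

\begin{proof}
Once $e^\alpha$ is decided, the forcing is equivalent to
\[ \po_{e^\alpha}\times\add(\kappa_\alpha^+,\lambda(E))\times\add(\mu_\alpha,\lambda(E)). \]
Force with the two Cohen factors first. They have the stated properties, and by Easton's lemma $\po_{e^\alpha}$ is still $\mu_\alpha$-c.c.\ afterwards.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $\eta$ be a limit ordinal and let $\chi\geq\bk_\eta$ be regular in $V$. For every $h:\bk_\eta\to\Ord$ in $V[G]$ there is $H\in V$ such that $h(i)\in H(i)$ and $|H(i)|^V<\chi$ for all $i$.
\end{proposition}

\begin{proof}
Consider the conditions $r$ which, for $\alpha=\max s(r)$, force each $\dot h(i)$ with $i<\bk_\alpha$ into a ground model set of size less than $\chi$. They form a top-open set, which is top-dense by Corollary \ref{cor:reduce}(2) and closure. Given $p$, apply Lemma \ref{lem:fusion} to this set, with $D_1=\emptyset$, to get $q$. For $i<\bk_\eta$, pick $\alpha\in[\ell(q),\eta)$ with $i<\bk_\alpha$. Let $H(i)$ be the union of the sets provided for $\dot h(i)$ by the at most $\kappa_\alpha$ conditions $q^{+\nu}$, $\nu\in A^q_\alpha$. By predensity, $q\Vdash\dot h(i)\in H(i)$.
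\end{proof}

\begin{corollary}\label{cor:cofinalities}
Under GCH, $\po_E$ preserves all cofinalities, and hence all cardinals.
\end{corollary}

\begin{proof}
We show by induction on $\eta$ that each regular $\chi$ stays regular. For $\eta=0$ the forcing is trivial. If $\chi<\mu_\alpha$ for some $\alpha<\eta$, use Lemma \ref{lem:bounded} and the induction hypothesis. Otherwise, if $\eta$ is a successor, use Lemma \ref{lem:successor}. In the remaining case $\eta$ is a limit and $\chi\geq\bk_\eta$. If $\chi\leq\bk_\eta^+$, Proposition \ref{prop:cover} bounds every map from a smaller cardinal into $\chi$. If $\chi\geq\bk_\eta^{++}=\mu_\eta$, use Lemma \ref{lem:cc}.
\end{proof}

\section{The failure of \texorpdfstring{$\diamondsuit_{\vec\beth}(\theta)$ in $V^{\po_E}$}{the approximating diamond in the extension}}\label{sec:failure}

Let $E$ be an $\eta$-system with $\eta$ a limit ordinal, and let $G\subseteq\po_E$ be generic. For $\alpha\in s(p)$, list $s(p)\setminus\alpha$ as $\alpha=\alpha_0<\dots<\alpha_n$ and form the composition of partial functions
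\[ T^p_\alpha=f^p_{\alpha_0}\circ\dots\circ f^p_{\alpha_n}. \]
If $q\geq p$, then $T^q_\alpha\supseteq T^p_\alpha$. The only case to check is a one-point extension by $\nu$ at some $\beta>\alpha$. It replaces one factor $f$, whose domain is contained in $\dom\nu$, by $(f\circ\nu^{-1})\circ(f_\beta\oplus\nu)\supseteq f$. Thus
\[ T_\alpha=\bigcup\{T^p_\alpha:p\in G,\ \alpha\in s(p)\} \]
is a partial function on $\lambda(E)$.

\begin{definition}
For $\tau<\lambda(E)$ and $\alpha<\eta$, let $t_\tau(\alpha)=T_\alpha(\tau)$ if this is defined and less than $\lambda_\alpha$. Otherwise let $t_\tau(\alpha)=0$.
\end{definition}

If $\alpha\geq\ell(q)$, $\nu\in A^q_\alpha$ and $\tau\in\dom\nu$, then
\begin{equation}\label{eq:value}
q^{+\nu}\Vdash\dot t_\tau(\alpha)=\dot T_\alpha(\tau)=\nu(\tau).
\end{equation}

\begin{proposition}\label{prop:scale}
In $V[G]$, the sequence $\la t_\tau:\tau<\lambda(E)\ra$ is a scale in $\prod_{\alpha<\eta}\lambda_\alpha$. For each $\tau$ we have $t_\tau(\alpha)=T_\alpha(\tau)$ for all large $\alpha$.
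\end{proposition}

\begin{proof}
Given $\tau<\tau'$, any condition $p$ can be enlarged so that all its objects from $\ell(p)$ on are defined at $\tau$ and $\tau'$. Objects preserve order, so \eqref{eq:value} gives both $t_\tau\ltb t_{\tau'}$ and the last assertion.

Let $\dot g$ name a member of the product. Consider the conditions $r$ which, for $\alpha=\max s(r)$, force $\dot g(\alpha)\leq\zeta$ for some $\zeta<\lambda(e^\alpha)$. They form a top-open set. It is top-dense by Corollary \ref{cor:reduce}(1), since $\lambda(e^\alpha)>\mu_\alpha$ is regular. By Lemma \ref{lem:fusion}, any condition has an extension $q$ with ordinals $\zeta(\nu)<\lambda(e^\nu)$ such that
\[ q^{+\nu}\Vdash\dot g(\alpha)\leq\zeta(\nu)\qquad\text{for all }\alpha\geq\ell(q)\text{ and }\nu\in A^q_\alpha. \]
For each such $\alpha$, let $\tau_\alpha$ be given by (S3) for the function $\zeta\uhr A^q_\alpha$. As $\lambda(E)>\eta$ is regular, there is $\tau<\lambda(E)$ above all $\tau_\alpha$. Enlarge $q$ using $x_\alpha=\{\tau\}\cup\{\tau_\beta:\ell(q)\leq\beta\leq\alpha\}$, and shrink the sets of measure one. We get $q'\geq^*q$ with
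\[ \zeta(\nu\uhr d^q_\alpha)=\nu(\tau_\alpha)<\nu(\tau)\qquad\text{for all }\alpha\geq\ell(q)\text{ and }\nu\in A^{q'}_\alpha. \]
By \eqref{eq:value} and predensity, $q'\Vdash\dot g\ltb\dot t_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the $\theta$-system of Lemma \ref{lem:existence}, and let $G\subseteq\po_E$ be generic. Clause (2) is Corollary \ref{cor:cofinalities}, which is not used below.

By Proposition \ref{prop:cover} with $\chi=\theta$, every function from $\theta$ to $\theta$ in $V[G]$ is bounded pointwise by one in $V$. So $\theta$ remains regular. If $K\subseteq\theta$ is a club in $V[G]$, bound the function $i\mapsto\min(K\setminus i)$ in this way. The limit ordinals closed under the bound form a club in $V$ contained in $K$. This proves (3).

For (1), we verify the hypotheses of Corollary \ref{cor:beth} in $V[G]$.

\emph{Each $\lambda_\alpha$ is regular.} In $V$ it is regular and $2^{\mu_\alpha}<\lambda_\alpha<\kappa_\alpha$. So it is regular in $V[G_{\alpha+1}]$ by Lemma \ref{lem:successor}, and in $V[G]$ by Lemma \ref{lem:bounded}.

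\emph{The sequence $\vec\lambda$ carries coherent scales.} Proposition \ref{prop:scale} gives the top scale $\la t_\tau:\tau<\theta^+\ra$. For limit $\gamma<\theta$, define $T^\gamma_\alpha$ and $t^\gamma_\xi$ in the same way from $G_\gamma$. Then $\la t^\gamma_\xi:\xi<\lambda_\gamma\ra$ is a scale in $V[G_\gamma]$. It remains one in $V[G]$ by Lemma \ref{lem:bounded}, because members of $\prod_{\alpha<\gamma}\lambda_\alpha$ are coded by subsets of $\bk_\gamma$. Considering conditions with both $\alpha$ and $\gamma$ in their support, we see that
\[ T_\alpha=T^\gamma_\alpha\circ T_\gamma\qquad\text{for all }\alpha<\gamma. \]
Hence $t_\tau\uhr\gamma=t^\gamma_{t_\tau(\gamma)}$ whenever $t_\tau(\gamma)=T_\gamma(\tau)$, and this holds for all large $\gamma$.

\emph{If $\alpha>0$ and $i\in I_\alpha$, then $2^{|i|}=\lambda_\alpha$.} All subsets of $i$ lie in $V[G_\alpha]$. In $V$, the poset $\po_{e^\alpha}$ is $\mu_\alpha$-c.c.\ and has size at most $\lambda_\alpha^{\bk_\alpha}=\lambda_\alpha$, by Lemma \ref{lem:basic}(5). So there are at most $\lambda_\alpha^{\mu_\alpha}=\lambda_\alpha$ nice names for subsets of $i$. Conversely, if $\alpha=\beta+1$, then $i\geq\mu_\beta$, and $G_\alpha$ adds $\lambda_\alpha$ subsets of $\mu_\beta$ by Lemma \ref{lem:successor}. If $\alpha$ is a limit, then $i\geq\bk_\alpha$, and the functions $t^\alpha_\xi$ are $\lambda_\alpha$ distinct subsets of $\bk_\alpha\times\bk_\alpha$.

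In particular $\theta$ is a strong limit, and so it is inaccessible in $V[G]$. By Corollary \ref{cor:beth}, $\diamondsuit_{\vec\beth}(\theta)$ fails there.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}
Can clause (2) of Theorem \ref{thm:main} be obtained, together with (1) and (3), over every ground model satisfying the large cardinal hypothesis? What happens when $2^\theta>\theta^+$?
\end{question}

\begin{question}
What is the consistency strength of an inaccessible $\theta$ with a sequence $\vec\lambda$ that carries coherent scales?
\end{question}

\begin{thebibliography}{BHU24}

\bibitem[Ben19]{BN}
O.~Ben-Neria, \emph{Diamonds, compactness, and measure sequences}, J. Math. Log. \textbf{19} (2019); arXiv:1705.01611.

\bibitem[BHU24]{BHU}
O.~Ben-Neria, Y.~Hayut and S.~Unger, \emph{Stationary reflection and the failure of the SCH}, J. Symb. Log. \textbf{89} (2024), 1--26.

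\bibitem[BZ23]{BZ}
O.~Ben-Neria and J.~Zhang, \emph{Approximating diamond principles on products at an inaccessible cardinal}, Trans. Amer. Math. Soc. \textbf{376} (2023), 5923--5948. Statement numbers refer to arXiv:2209.04784.

\bibitem[Git19]{Gitik}
M.~Gitik, \emph{Blowing up the power of a singular cardinal of uncountable cofinality}, J. Symb. Log. \textbf{84} (2019), 1722--1743.

\bibitem[Gol16]{Golshani}
M.~Golshani, \emph{(Weak) diamond can fail at the least inaccessible cardinal}, arXiv:1607.00751.

\bibitem[Jen72]{Jensen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[Jir20]{Jir}
S.~Jirattikansakul, \emph{Blowing up the power of a singular cardinal of uncountable cofinality with collapses}, arXiv:2011.00409.

\bibitem[Mer07]{Merimovich}
C.~Merimovich, \emph{Prikry on extenders, revisited}, Israel J. Math. \textbf{160} (2007), 253--280.

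\bibitem[Per08]{Pereira}
L.~Pereira, \emph{The PCF conjecture and large cardinals}, J. Symb. Log. \textbf{73} (2008), 674--688.

\end{thebibliography}

\end{document}
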